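\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dB}{\dot{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tL}{\widetilde{L^{\infty}}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\n}[1]{\left\|#1\right\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Asymptotically unstable forced Navier--Stokes flows]
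{A direct construction of asymptotically unstable forced Navier--Stokes flows in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujii and Tsurumi showed that, in certain critical Besov spaces, a small force
which decays in time can drive a Navier--Stokes flow whose norm oscillates
forever. We give a short proof in which no differential equation is solved. We
write down a smooth, compactly supported curve of almost stationary flows, run
along it slowly, and let the equation define the force. Neither a bilinear
estimate nor a fixed point argument is needed, and the oscillation can be
arbitrarily large. In two dimensions the construction works in
$\dB^{2/p-1}_{p,q}(\R^2)$ for all $1\leq p\leq\infty$ and $1\leq q<\infty$, rather
than only for $q=1$. We also show that for $n=2$, $p\leq2$ and $q=1$ the
Chemin--Lerner bound on such a flow can only be local in time.
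\end{abstract}
\maketitle

\section{Introduction}

We study a viscous incompressible fluid in $\R^n$, $n\geq2$, which starts from
rest and is driven by a force $f$:
\begin{equation}\label{NS}
\begin{cases}
\partial_tu-\Delta u+\PP\div(u\otimes u)=\PP f, & t>0,\ x\in\R^n,\\
\div u=0, & t\geq0,\ x\in\R^n,\\
u(0,x)=0, & x\in\R^n.
\end{cases}
\end{equation}
Here $\PP$ is the Helmholtz projection. The Besov spaces that respect the scaling
of the velocity and of the force are, respectively,
\[
X:=\dB^{n/p-1}_{p,q}(\R^n),\qquad Y:=\dB^{n/p-3}_{p,q}(\R^n).
\]
The question is whether $u(t)$ must tend to zero in $X$ when $f$ is small and
$f(t)$ tends to zero in $Y$.

\subsection{Related literature}
Fujii and Tsurumi \cite{FT} proved that the answer is yes for $n\geq3$, $p<n$ and
$q<\infty$. Their main result, \cite[Theorem 1.2]{FT}, is that the answer is no in
three cases:
\begin{equation}\label{FTrange}
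n\geq3,\ p>n;\qquad\quad n\geq3,\ p=n,\ q>2;\qquad\quad n=2,\ q=1.
\end{equation}
They prescribe the force, estimate the second Picard iterate from below, construct
the remainder by contraction, and wait for the flow to decay before forcing it
again. This relies on maximal regularity, paraproduct estimates, Yamazaki's theory
in $L^{n,\infty}$ \cite{Yam}, and a two-dimensional bilinear estimate from
\cite{Fuj24}.

The mechanisms that we use are known. The transfer from high to low frequencies
drives the ill-posedness results of Bourgain--Pavlovi\'c \cite{BP}, Yoneda
\cite{Yon} and Tsurumi \cite{Tsu}, and the last two exploit $q>2$ through lacunary
sums. Cancelling a stress by adding waves is the basic step of Nash's iteration
\cite{Nash}, brought to fluids by De Lellis--Sz\'ekelyhidi \cite{DS}. The closest
work to our Section \ref{sec:nD} is that of Fujii \cite{Fuj26a}. In the first two
ranges of \eqref{FTrange}, he cancels the viscous term by lacunary waves and obtains
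nontrivial unforced steady flows through an infinite iteration and a fixed point
argument; see also Coiculescu--Palasek \cite{CP} and Cheskidov--Hou \cite{CH}. We
need only one stage of such a scheme, and no rate for its error.

In the plane, the accumulation of a small response over many dyadic scales is the
mechanism of \cite{Fuj24} and \cite{FT}. Discrete symmetries that make
$\int u\otimes u\,dx$ a scalar matrix were studied by Brandolese \cite{Bra}. Fujii
\cite{Fuj26b} combined such a symmetry with the second angular mode, and with a force
defined by the equation, to prove non-uniqueness of steady flows in $\dB^0_{2,q}$
for $q>1$. Finally, slow motion along a curve of steady states is the quasi-static
method of control theory; see Coron--Tr\'elat \cite{CT}.

\subsection{Main result}
The Chemin--Lerner classes $\tL$ and $\tC$ are recalled in Section \ref{sec:pre}.

\begin{thm}\label{thm:main}
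Let $1\leq p,q\leq\infty$, and assume one of the following:
\begin{itemize}
\item[\textup{(A)}] $n\geq2$, and either $p>n$, or $p=n$ and $q>2$;
\item[\textup{(B)}] $n=2$ and $q<\infty$.
\end{itemize}
Let $\varepsilon>0$ and $c_0>0$ be arbitrary. Then there is a solenoidal force $f$
with
\begin{equation}\label{force}
f\in\tC([0,\infty);Y),\qquad
\n{f}_{\tL(0,\infty;Y)}\leq\varepsilon,\qquad
\lim_{t\to\infty}\n{f(t)}_Y=0,
\end{equation}
for which \eqref{NS} has a global smooth solution $u\in BC([0,\infty);X)$, supported
in a ball independent of $t$, such that
\begin{equation}\label{osc}
\limsup_{t\to\infty}\n{u(t)}_X\geq c_0,\qquad
\liminf_{t\to\infty}\n{u(t)}_X=0.
\end{equation}
In particular, $u(t)$ has no limit in $X$. Moreover, $u\in\tC([0,T];X)$ for every
$T<\infty$, and under \textup{(A)} we have $u\in\tC([0,\infty);X)$.
\end{thm}

\begin{rem}
We compare this statement with those of \cite{FT}.
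\begin{enumerate}
\item Conditions (A) and (B) cover \eqref{FTrange}. Our lower bound holds even in
$\dB^{-1}_{\infty,\infty}$ under (A), and in $\dB^{-1}_{\infty,q}$ under (B). Hence
the sharper \cite[Theorems 3.1 and 4.1]{FT} are recovered as well.
\item In \cite[Theorem 1.2]{FT} the solution is placed in $\tC([0,\infty);X)$
throughout \eqref{FTrange}. We obtain this except when $n=2$, $p\leq2$ and $q=1$.
The exception is unavoidable: by Proposition \ref{prop:obs}, in that range every
solution in $\tC([0,\infty);X)$ with a decaying force tends to zero. There the
Chemin--Lerner bound on $u$ must be read locally in time. This agrees with the
detailed planar statement \cite[Theorem 4.1]{FT}, which asserts only
$u\in C([0,\infty);\dB^1_{1,1})$.
\item The case $n=2$, $q>1$ is left open in \cite[Remark 1.3]{FT}. Theorem
\ref{thm:main} settles it unless $p<2$ and $q=\infty$. We do not treat that endpoint,
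nor the case $n\geq3$, $p=n$, $q\leq2$.
\end{enumerate}
\end{rem}

\subsection{Idea of the proof}
Write
\[
\cQ(U):=\PP\div(U\otimes U),\qquad \cN(U):=-\Delta U+\cQ(U).
\]
Suppose that a curve $U(s)$, $0\leq s\leq1$, joins $0$ to a large field, while
$\cN(U(s))$ stays small in $Y$. If we go up this curve and back down slowly enough,
then $f:=\partial_tu+\cN(u)$ is small too. The flow returns exactly to rest, so such
excursions can simply be placed one after another.

It remains to find the curves. Under (A) we take $U=s^2V+W(s)$, where $V$ is any
given field and $W$ is a finite sum of fast waves, small in $X$, whose mean stress
cancels $\cN(s^2V)$. Under (B) we cut off the explicit Stokes flow
$\nabla^\perp(x_1x_2/|x|^2)$ to an annulus of $N$ dyadic scales. Its norm grows like
$N^{1/q}$, but two eddies of bounded norm, one on each side of the annulus, are
enough to sustain it.

\subsection{Organization of the paper}
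Section \ref{sec:pre} reduces the problem to the construction of curves. Section
\ref{sec:nD} treats $n\geq3$ and Section \ref{sec:2D} treats $n=2$. Appendix
\ref{sec:obs}, which the proof of Theorem \ref{thm:main} does not use, explains the
exceptional case. The letters $C$ and $c$ denote positive constants that may change
from line to line.

\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces}
Fix a radial Schwartz function $\varphi_0$ with $0\leq\widehat{\varphi_0}\leq1$ and
$\supp\widehat{\varphi_0}\subset\{1/2\leq|\xi|\leq2\}$, such that the functions
$\varphi_j:=2^{nj}\varphi_0(2^j\cdot)$ satisfy $\sum_{j\in\Z}\widehat{\varphi_j}=1$
away from the origin. Put $\Delta_jg:=\varphi_j*g$ and
\[
\n{g}_{\dB^\sigma_{p,q}}:=\n{2^{\sigma j}\n{\Delta_jg}_{L^p}}_{\ell^q(\Z)},\qquad
\n{g}_{\tL(I;\dB^\sigma_{p,q})}
:=\n{2^{\sigma j}\n{\Delta_jg}_{L^\infty(I;L^p)}}_{\ell^q(\Z)}.
\]
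We set $\tC:=C\cap\tL$. For a function of the parameter $s\in[0,1]$ we abbreviate
$[g]_X:=\n{g}_{\tL(0,1;X)}$, and likewise for other Besov spaces.

The only result we quote in the proof of Theorem \ref{thm:main} is Bernstein's
inequality \cite[Lemmas 2.1 and 2.2]{BCD}: if a symbol $\mu$ is smooth away from the
origin and homogeneous of degree $d$, then
\begin{equation}\label{Bern}
\n{\mu(D)\Delta_jg}_{L^r}\leq C2^{j(d+n/p-n/r)}\n{\Delta_jg}_{L^p},
\qquad 1\leq p\leq r\leq\infty.
\end{equation}
In particular $X$, $Y$ and their Chemin--Lerner versions grow with $p$ and $q$, and
$X\hookrightarrow\dB^{-1}_{\infty,q}\hookrightarrow\dB^{-1}_{\infty,\infty}$.

\subsection{Two lemmas}

\begin{lemm}\label{lem:mom}
Let $m\geq0$ be an integer. Let $g$ be smooth, supported in $\{|x|\leq\rho\}$, and
orthogonal to all polynomials of degree less than $m$. Then
\begin{equation}\label{mom}
\n{\Delta_jg}_{L^p}\leq C(n,m,p,\rho)\,2^{j(n+m-n/p)}\n{g}_{L^1},
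\end{equation}
and $g\in\dB^{n/p-\sigma}_{p,1}$ for every $\sigma<n+m$. If such a $g$ depends
smoothly on $s\in[0,1]$, the corresponding norm $[g]$ is finite.
\end{lemm}

\begin{proof}
In $\int\varphi_j(x-y)g(y)\,dy$, subtract from $\varphi_j(x-y)$ its Taylor polynomial
in $y$ of degree $m-1$. The remainder has $L^p_x$ norm at most
$C|y|^m\n{\nabla^m\varphi_j}_{L^p}$, which gives \eqref{mom}. This controls the sum
over $j\leq0$. For $j>0$, smoothness gives $\n{\Delta_jg}_{L^p}\leq C_M2^{-Mj}$ for
every $M$. Both bounds are uniform in $s$.
\end{proof}

A \emph{path} is a smooth, compactly supported map $U:[0,1]\times\R^n\to\R^n$ with
$\div U=0$ and $U(0)=0$. When $n=2$ we also require mirror symmetry: the first
component is even in $x_2$ and the second is odd. Testing $\div U=0$ against $x_i$ and
$x_i^2$ gives $\int U\,dx=0$ and $\int x_iU_i\,dx=0$. For $n=2$ the other first
moments vanish by parity. Thus Lemma \ref{lem:mom}, with $m=1$ for $n\geq3$ and $m=2$
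for $n=2$, shows that every path satisfies
\begin{equation}\label{finite}
[U]_X+[\partial_sU]_Y<\infty.
\end{equation}

\begin{lemm}\label{lem:slow}
Let $q<\infty$, and let $U^1,U^2,\dots$ be paths with
$[\cN(U^k)]_Y\leq2^{-k-1}\varepsilon$. Then there are times
$0=T_0<T_1<\cdots\to\infty$, a solenoidal force $f$ satisfying \eqref{force}, and a
smooth solution $u$ of \eqref{NS} such that
\[
u(t)=U^k(\theta_k(t))\quad\text{on }[T_{k-1},T_k],
\]
where $\theta_k\in C_c^\infty((T_{k-1},T_k);[0,1])$ equals $1$ at some time $t_k$.
Thus $u(T_k)=0$ and $u(t_k)=U^k(1)$. Moreover, $u\in\tC([0,T];X)$ for every
$T<\infty$.
\end{lemm}

\begin{proof}
By \eqref{finite}, we can take $T_k-T_{k-1}\geq1$ so large that there is such a
$\theta_k$ with $\n{\theta_k'}_{L^\infty}[\partial_sU^k]_Y\leq2^{-k-1}\varepsilon$.
Define $u$ by the formula above. It vanishes near each $T_k$, so it is smooth. Put
$f:=\partial_tu+\cN(u)$. Then $f=\PP f$ and \eqref{NS} holds. On $[T_{k-1},T_k]$ we
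have $f=\theta_k'\,(\partial_sU^k)(\theta_k)+\cN(U^k(\theta_k))$, whence
\[
\n{f}_{\tL(T_{k-1},T_k;Y)}\leq2^{-k}\varepsilon.
\]
This proves the decay of $f$, and summing over $k$ proves its smallness. Each
$\Delta_jf$ and $\Delta_ju$ is continuous in time with values in $L^p$. As
$q<\infty$, dominated convergence in $j$ shows that $f$ is continuous in $Y$ and $u$
is continuous in $X$.
\end{proof}

\section{High-dimensional analysis}\label{sec:nD}

For $n\geq3$ the flow can be made to oscillate between rest and any prescribed
profile.

\begin{thm}\label{thm:nD}
Assume \textup{(A)} with $n\geq3$ and $p,q<\infty$. Let $\Omega$ be an open ball, let
$V\in C_c^\infty(\Omega)$ be solenoidal, and let $\varepsilon>0$. Then there are a
solenoidal force satisfying \eqref{force}, a smooth solution $u\in\tC([0,\infty);X)$
of \eqref{NS} supported in $\Omega$, and times $T_k,t_k\to\infty$, such that
$u(T_k)=0$ and $u(t_k)\to V$ in $X$.
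\end{thm}

\begin{rem}\label{rem:nD}
This implies Theorem \ref{thm:main} for $n\geq3$. If $p$ or $q$ is infinite, replace
it by a finite exponent for which (A) still holds, and use the embeddings. Then choose
$V$ with $\n{V}_{\dB^{-1}_{\infty,\infty}}$ large.
\end{rem}

\subsection{Key proposition}

\begin{prop}\label{prop:nD}
Under the assumptions of Theorem \ref{thm:nD}, for every $\delta>0$ there is a path
$U=s^2V+W$, supported in $\Omega$, with $[W]_X+[\cN(U)]_Y\leq\delta$.
\end{prop}

\begin{proof}
\emph{Step 1. The stress to be cancelled.}
The symmetric matrix $S:=\nabla V+(\nabla V)^\top-s^2V\otimes V$ satisfies
$\cN(s^2V)=-\PP\div(s^2S)$. Let $E$ consist of the $n^2$ vectors $e_i$ and
$e_i\pm e_j$, $i<j$. With $S_{e_i}:=S_{ii}$ and $S_{e_i\pm e_j}:=\pm S_{ij}/2$, we have
\[
S=\sum_{e\in E}S_e\,e\otimes e,\qquad \sum_{e\in E}e\otimes e=(2n-1)I.
\]
Take a constant $K>\max_e\sup|S_e|$ and $\chi\in C_c^\infty(\Omega)$ equal to $1$ on
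$\supp V$. The functions $a_e:=s\chi\sqrt{K+S_e}$ are smooth, and
$\sum_ea_e^2\,e\otimes e=s^2S+(2n-1)Ks^2\chi^2I$. Since $\PP$ annihilates gradients,
\begin{equation}\label{stress}
\cN(s^2V)+\PP\div\sum_{e\in E}a_e^2\,e\otimes e=0.
\end{equation}

\emph{Step 2. One wave.}
For each $e\in E$ fix a unit vector $\xi\perp e$. For $\lambda\geq1$ put
$\Theta:=\sqrt2\,\lambda^{-1}a_e\sin(\lambda\xi\cdot x)$ and
\[
w_{e,\lambda}:=(\xi\cdot\nabla\Theta)\,e-(e\cdot\nabla\Theta)\,\xi
=\sqrt2\,a_e\cos(\lambda\xi\cdot x)\,e+O(\lambda^{-1}),
\]
where the error is uniform in $(s,x)$. This field is solenoidal, is supported in
$\Omega$, and vanishes at $s=0$. From $\n{\Theta}_{L^p}\leq C\lambda^{-1}$,
$\n{\nabla w_{e,\lambda}}_{L^p}\leq C\lambda$ and \eqref{Bern} we get
\begin{equation}\label{wave}
\sup_s\n{\Delta_jw_{e,\lambda}}_{L^p}\leq C\min\{2^j/\lambda,\ \lambda/2^j\}.
\end{equation}

Let $Z:=\dB^{n/p-2}_{p,1}$. Fix an integer $N\geq1$ and a smooth field $U'$ on
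$[0,1]\times\R^n$, write $w:=N^{-1/2}w_{e,\lambda}$, and set
\[
G_\lambda:=(U'+w)\otimes(U'+w)-U'\otimes U'-N^{-1}a_e^2\,e\otimes e.
\]
We claim that
\begin{equation}\label{claim}
[G_\lambda]_Z\to0\qquad\text{as }\lambda\to\infty.
\end{equation}
Indeed, $G_\lambda$ is supported in $\Omega$ and has the form
\[
G_\lambda=b_1\cos(\lambda\xi\cdot x)+b_2\cos(2\lambda\xi\cdot x)+O(\lambda^{-1}),
\]
with $b_1,b_2$ smooth, supported in $\Omega$, and independent of $\lambda$. One
integration by parts gives
$\sup_s\n{\Delta_jG_\lambda}_{L^p}\leq C(1+2^j)\lambda^{-1}$, which tends to zero for
each $j$. Also $G_\lambda$ is bounded uniformly in $\lambda$, so \eqref{mom} with
$m=0$ gives
\begin{equation}\label{major}
2^{j(n/p-2)}\sup_s\n{\Delta_jG_\lambda}_{L^p}\leq C\min\{2^{j(n/p-2)},\ 2^{j(n-2)}\}.
\end{equation}
The right side is summable over $\Z$, because $n/p<2<n$. Dominated convergence proves
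\eqref{claim}.

\emph{Step 3. Adding the waves.}
Starting from $s^2V$, add $n^2N$ waves $N^{-1/2}w_{e,\lambda}$ one at a time, using
each $e\in E$ exactly $N$ times. Give the $k$-th wave a frequency $\lambda=2^{m_k}$,
with integers $0<m_1<m_2<\cdots$. By \eqref{claim}, applied with $U'$ equal to the
field built so far, we may choose $m_k$ so large that $[G_\lambda]_Z\leq N^{-2}$. The
result is a path $U=s^2V+W$ with
\[
U\otimes U=s^4V\otimes V+\sum_{e\in E}a_e^2\,e\otimes e+G,\qquad [G]_Z\leq n^2/N,
\]
where $G$ is the sum of the errors $G_\lambda$. By \eqref{stress},
\begin{equation}\label{residual}
\cN(U)=-\Delta W+\PP\div G,
\end{equation}
so $[\cN(U)]_Y\leq C[W]_X+C/N$.

Let $\gamma:=1-n/p\in[0,1)$. By \eqref{wave}, with $C$ independent of $N$ and of the
$m_k$,
\[
2^{-\gamma j}\sup_s\n{\Delta_jW}_{L^p}
\leq CN^{-1/2}\sum_{k=1}^{n^2N}2^{-(1-\gamma)|j-m_k|}\,2^{-\gamma m_k}.
\]
The $m_k$ are distinct, so Young's inequality on $\Z$ yields
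\[
[W]_X\leq CN^{-1/2}\Big(\sum_{k=1}^{n^2N}2^{-\gamma qm_k}\Big)^{1/q}
\leq
\begin{cases}
CN^{-1/2}, & p>n,\\
CN^{1/q-1/2}, & p=n.
\end{cases}
\]
Under (A) this tends to zero as $N\to\infty$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nD}}
Let $U^k=s^2V+W^k$ be given by Proposition \ref{prop:nD} with
$\delta=2^{-k-1}\varepsilon$, and apply Lemma \ref{lem:slow}. Then $u(T_k)=0$ and
$u(t_k)=V+W^k(1)\to V$ in $X$. Since $V$ does not depend on $k$,
\[
\n{u}_{\tL(0,\infty;X)}\leq\n{V}_X+\sum_{k\geq1}[W^k]_X<\infty.
\]
This completes the proof. \qed

\section{Two-dimensional analysis}\label{sec:2D}

Throughout this section $n=2$. By the embeddings, case (B) of Theorem \ref{thm:main}
is a consequence of the following statement.

\begin{thm}\label{thm:2D}
Let $p=1$ and $q<\infty$. Then the conclusion of Theorem \ref{thm:main} holds, with the
lower bound $\limsup_{t\to\infty}\n{u(t)}_{\dB^{-1}_{\infty,q}}\geq c_0$.
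\end{thm}

We write $\nabla^\perp:=(-\partial_2,\partial_1)$, $\curl U:=\partial_1U_2-\partial_2U_1$,
and $G^\circ$ for the trace-free part of a matrix $G$. Thus
$\PP\div G=\PP\div G^\circ$. Let $R$ be the rotation by $\pi/2$. We shall use that
\begin{equation}\label{rot}
RMR^\top=-M\quad\text{for every symmetric trace-free $2\times2$ matrix $M$.}
\end{equation}

\subsection{Key proposition}

\begin{prop}\label{prop:2D}
Let $q<\infty$, $X=\dB^1_{1,q}$ and $Y=\dB^{-1}_{1,q}$. For every large integer $N$
there are solenoidal, mirror symmetric fields $V_N,W_N\in C_c^\infty(\{|x|<4\})$ with
disjoint supports such that, with $C$ and $c$ independent of $N$,
\begin{gather}
\n{W_N}_X+\n{-\Delta V_N+\cQ(W_N)}_Y\leq C,\label{a}\\
\n{V_N}_X+\n{\cQ(V_N)}_Y\leq CN^{1/q},\label{b}\\
\n{V_N}_{\dB^{-1}_{\infty,q}}\geq cN^{1/q}.\label{c}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1. The fields.}
Let $\Psi(x):=x_1x_2/|x|^2=\frac12\partial_1\partial_2(|x|^2\log|x|)$. Since
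$\Delta^2(|x|^2\log|x|)=8\pi\delta_0$, we have
\begin{equation}\label{bih}
\Delta^2\Psi=4\pi\,\partial_1\partial_2\delta_0.
\end{equation}
Take a smooth radial $\zeta$, equal to $0$ for $|x|\leq1$ and to $1$ for $|x|\geq2$,
and put $v:=\nabla^\perp(\zeta\Psi)$. Take an odd $\phi\in C_c^\infty((-\frac12,\frac12))$
with $\frac32\n{\phi}_{L^2}^2\n{\phi'}_{L^2}^2=4\pi$, and put
\[
w^+:=\nabla^\perp\big(\phi(2x_1)\phi(x_2)\big),\qquad
w^-:=\nabla^\perp\big(\phi(x_1-3)\phi(2x_2)\big).
\]
Separation of variables gives
\begin{equation}\label{wmom}
\int w_1^\pm w_2^\pm\,dx=0,\qquad
\int\big((w_2^\pm)^2-(w_1^\pm)^2\big)\,dx=\pm4\pi.
\end{equation}
With the dilations $D_kU:=2^kU(2^k\cdot)$, which preserve the norm of $X$, define
\[
V_N:=D_Nv-v=\nabla^\perp\big((\zeta(2^N\cdot)-\zeta)\Psi\big),\qquad
W_N:=D_Nw^++w^-.
\]
The fields $D_Nw^+$, $V_N$ and $w^-$ are supported in $\{|x|<2^{-N}\}$,
$\{2^{-N}\leq|x|\leq2\}$ and $\{2<|x|<4\}$, respectively. Their stream functions are
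odd in $x_2$, so they are mirror symmetric.

\emph{Step 2. Proof of \eqref{a}.}
Clearly $\n{W_N}_X\leq\n{w^+}_X+\n{w^-}_X$. Set $F^\pm:=\mp\Delta v+\cQ(w^\pm)$. As
the supports are disjoint,
\[
-\Delta V_N+\cQ(W_N)=2^{3N}F^+(2^N\cdot)+F^-.
\]
This rescaling preserves the norm of $Y$, so it suffices to show that $F^\pm\in Y$. We
have
\[
\curl F^\pm=\mp\Delta^2(\zeta\Psi)+(\partial_1^2-\partial_2^2)(w_1^\pm w_2^\pm)
+\partial_1\partial_2\big((w_2^\pm)^2-(w_1^\pm)^2\big).
\]
By \eqref{bih}, this smooth function has compact support, and
$\Delta^2(\zeta\Psi)$ differs from $4\pi\partial_1\partial_2\delta_0$ by $\Delta^2$ of
the compactly supported function $(\zeta-1)\Psi$. Hence, for every polynomial $P$ of
degree at most two, \eqref{wmom} gives
\[
\int P\curl F^\pm\,dx=\mp4\pi\,\partial_1\partial_2P\pm4\pi\,\partial_1\partial_2P=0.
\]
Lemma \ref{lem:mom} with $m=3$ shows that $\curl F^\pm\in\dB^{-2}_{1,1}$. Since
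$\Delta F^\pm=\nabla^\perp\curl F^\pm$, we conclude from \eqref{Bern} that
$F^\pm\in\dB^{-1}_{1,1}\subset Y$.

\emph{Step 3. Proof of \eqref{b}.}
For any $g$, scaling and Young's inequality on $\Z$ give
\begin{equation}\label{young}
\Big\|\sum_{k=0}^{N-1}2^{(2-\sigma)k}g(2^k\cdot)\Big\|_{\dB^\sigma_{1,q}}
\leq N^{1/q}\n{g}_{\dB^\sigma_{1,1}},
\end{equation}
because the $j$-th weighted block of the $k$-th term equals the $(j-k)$-th weighted
block of $g$. Now $V_N=\sum_{k=0}^{N-1}D_kz$, where $z:=D_1v-v$ is smooth and
supported in $\{1/2\leq|x|\leq2\}$. So \eqref{young} with $\sigma=1$ bounds
$\n{V_N}_X$. Only neighbouring terms of this sum overlap, and therefore
\[
V_N\otimes V_N=\sum_{k=0}^{N-1}4^kG_0(2^k\cdot)+\sum_{k=0}^{N-2}4^kG_1(2^k\cdot),
\]
where $G_0:=z\otimes z$ and $G_1:=z\otimes D_1z+D_1z\otimes z$. From $\Psi(Rx)=-\Psi(x)$
we get $z(Rx)=-Rz(x)$, hence $G_i(Rx)=RG_i(x)R^\top$. By \eqref{rot},
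$\int G_i^\circ\,dx=0$. Thus $G_i^\circ\in\dB^0_{1,1}$ by Lemma \ref{lem:mom} with
$m=1$, and \eqref{young} with $\sigma=0$ bounds $\n{\cQ(V_N)}_Y$.

\emph{Step 4. Proof of \eqref{c}.}
Since $\Psi$ is homogeneous of degree zero,
\[
2^{-j}(\Delta_jV_N)(2^{-j}x)
=\Big(\nabla^\perp\varphi_0*\big[(\zeta(2^{N-j}\cdot)-\zeta(2^{-j}\cdot))\Psi\big]\Big)(x).
\]
As $j\to\infty$ and $N-j\to\infty$, the right side tends to
$\nabla^\perp\Delta_0\Psi(x)$ by dominated convergence. This limit is nonzero at some
$x$, since $\Delta^2\Delta_0\Psi=4\pi\partial_1\partial_2\varphi_0\not\equiv0$. Hence
there are $j_0$ and $c>0$, independent of $N$, such that
$2^{-j}\n{\Delta_jV_N}_{L^\infty}\geq c$ for $j_0\leq j\leq N-j_0$. This gives
\eqref{c}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2D}}
Fix $A>0$, let $\alpha:=AN^{-1/q}$, and consider the path
$U:=\alpha s^2V_N+\sqrt\alpha\,sW_N$. The supports are disjoint, so
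\[
\cN(U)=-\sqrt\alpha\,s\,\Delta W_N+\alpha s^2\big(-\Delta V_N+\cQ(W_N)\big)
+\alpha^2s^4\cQ(V_N).
\]
Proposition \ref{prop:2D} gives
\begin{gather*}
[\cN(U)]_Y\leq C(\sqrt\alpha+\alpha+A\alpha),\qquad [U]_X\leq C(A+\sqrt\alpha),\\
\n{U(1)}_{\dB^{-1}_{\infty,q}}\geq cA-C\sqrt\alpha.
\end{gather*}
Choose $A$ with $cA>c_0$. Since $\alpha\to0$ as $N\to\infty$, we can select paths $U^k$
with $[\cN(U^k)]_Y\leq2^{-k-1}\varepsilon$, $\sup_k[U^k]_X<\infty$ and
$\n{U^k(1)}_{\dB^{-1}_{\infty,q}}\geq c_0$. Lemma \ref{lem:slow} completes the proof. \qed

\subsection{Case (A) in the plane}
It remains to prove Theorem \ref{thm:main} under (A) with $n=2$, where it asserts the
global Chemin--Lerner bound. As in Remark \ref{rem:nD}, we may assume $p,q<\infty$. In
the proof of Proposition \ref{prop:nD}, no estimate used $n\geq3$ except the summation
of \eqref{major} over $j\leq0$. We restore that summability by symmetry.

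Let $\Gamma$ be the group of the eight symmetries of the square $[-1,1]^2$. For vector
and matrix fields put
\[
\Sigma U(x):=\sum_{O\in\Gamma}OU(O^\top x),\qquad
\Sigma G(x):=\sum_{O\in\Gamma}OG(O^\top x)O^\top.
\]
The operator $\Sigma$ commutes with $\Delta_j$, $\Delta$, $\div$ and $\PP$, and it is
bounded on $L^p$. Take $\Omega$ to be a disc in the sector $\{0<x_2<x_1\}$, so that its
eight images are disjoint, and take a solenoidal $V\in C_c^\infty(\Omega)$.

In Step 2 of the proof of Proposition \ref{prop:nD}, the matrix $\Sigma G_\lambda^\circ$
has mean zero, by \eqref{rot} and $R\in\Gamma$. So \eqref{mom} applies to it with $m=1$,
and the majorant in \eqref{major} becomes $C\min\{2^{j(2/p-2)},2^j\}$, which is summable.
Hence $[\Sigma G_\lambda^\circ]_Z\to0$. Run Step 3 with this in place of \eqref{claim}.
We obtain $U=s^2V+W$, supported in $\Omega$ and satisfying \eqref{residual}, with $[W]_X$
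and $[\Sigma G^\circ]_Z$ as small as we like. The field $\Sigma U=s^2\Sigma V+\Sigma W$ is
mirror symmetric, so it is a path. Its eight pieces have disjoint supports, whence
\[
\cN(\Sigma U)=\Sigma\,\cN(U)=-\Delta\Sigma W+\PP\div\Sigma G^\circ.
\]
Thus $[\Sigma W]_X+[\cN(\Sigma U)]_Y$ is as small as we like. The proof of Theorem
\ref{thm:nD} now applies with $\Sigma V$ in place of $V$. Taking $V$ to be a large
multiple of a nonzero field finishes the proof of Theorem \ref{thm:main}. \qed

\appendix
\section{The global Chemin--Lerner bound in the plane}\label{sec:obs}

As usual, an element $u$ of $X$ is identified with $\sum_j\Delta_ju$.

\begin{prop}\label{prop:obs}
Let $n=2$, $1\leq p\leq2$ and $q=1$. Suppose that $u\in\tC([0,\infty);X)$ solves
\eqref{NS} in the sense of distributions, where $f\in L^\infty(0,\infty;Y)$ and
$\n{f(t)}_Y\to0$. Then $\n{u(t)}_X\to0$ as $t\to\infty$.
\end{prop}

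\begin{proof}
By \eqref{Bern}, the numbers $c_j:=\sup_t\n{\Delta_ju(t)}_{L^2}$ are summable, so $u$ is
bounded in $L^2$. Also $\n{f(t)}_{\dot H^{-2}}\to0$. Duhamel's formula and the estimate
$\n{e^{t\Delta}\Delta_jg}_{L^r}\leq Ce^{-c4^jt}\n{\Delta_jg}_{L^r}$ of
\cite[Lemma 2.4]{BCD} give
\begin{equation}\label{block}
\limsup_{t\to\infty}\n{\Delta_ju}_{L^r}
\leq C2^{-j}\limsup_{t\to\infty}\n{\Delta_j(u\otimes u)}_{L^r},\qquad r\in\{p,2\}.
\end{equation}
It suffices to prove that $u(t)\to0$ in $L^2$. Indeed, then $u\otimes u\to0$ in $L^1$,
each $\Delta_ju$ tends to zero in $L^p$ by \eqref{block}, and dominated convergence in
$j$ gives the assertion.

\emph{Step 1. High frequencies.}
For $J\geq0$ let $d_J:=\sup_{j\geq J}\limsup_{t\to\infty}\n{\Delta_ju}_{L^2}$, and split
$u=v+w$ with $w:=\sum_{k\geq J}\Delta_ku$. For $j\geq J+3$ we have
$\Delta_j(v\otimes v)=0$, and
\[
2^{-j}\n{\Delta_j(u\otimes u)}_{L^2}
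\leq C2^{-J}\n{v}_{L^\infty}\sum_{|k-j|\leq2}\n{\Delta_ku}_{L^2}+C\n{w}_{L^2}^2.
\]
Here $\n{v}_{L^\infty}\leq C\sum_{k<J}2^kc_k$ and
$\n{w}_{L^2}^2\leq C\sum_{k\geq J}c_k\n{\Delta_ku}_{L^2}$. So \eqref{block} and the reverse
Fatou lemma yield
\[
d_{J+3}\leq Cd_J\sum_{k\in\Z}\min\{1,2^{k-J}\}\,c_k.
\]
The last sum tends to zero as $J\to\infty$. Therefore $d_J\leq C8^{-J}$, and
$\limsup_{t\to\infty}\n{w}_{L^2}\leq\sum_{k\geq J}d_k\leq C8^{-J}$.

\emph{Step 2. Energy.}
Let $y$ be the sharp Fourier truncation of $u$ to $\{|\xi|\leq2^J\}$. Then
$\n{u-y}_{L^2}\leq\n{w}_{L^2}$, and the equation shows that $y$ is Lipschitz in time with
values in $L^2$. Using $\int(y\otimes y):\nabla y\,dx=0$ and
$\n{\nabla y}_{L^\infty}+\n{y}_{\dot H^2}\leq C4^J$, we find
\begin{align*}
\frac12\frac{d}{dt}\n{y}_{L^2}^2+\n{\nabla y}_{L^2}^2
&=\langle f,y\rangle+\int(u\otimes u-y\otimes y):\nabla y\,dx\\
&\leq C4^J\big(\n{f}_{\dot H^{-2}}+\n{w}_{L^2}\big).
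\end{align*}
For $L\in\Z$ we have $\n{y}_{L^2}^2\leq4^{-L}\n{\nabla y}_{L^2}^2+\eta_L^2$, where
$\eta_L:=\sum_{k\leq L}c_k$. Gronwall's inequality and Step 1 now give
\[
\limsup_{t\to\infty}\n{u(t)}_{L^2}^2\leq\eta_L^2+C4^{-L}2^{-J}+C8^{-2J}.
\]
Let $J\to\infty$ and then $L\to-\infty$.
\end{proof}

\end{document}
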